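\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\parskip=\medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\te}{\theta}
\newcommand{\pd}{\partial}
\newenvironment{proof}{\noindent{\it Proof:}\ }{\hfill$\Box$\par}

\begin{document}

\title{Non-linear Oscillators with periodic and quasi-Harmonic behaviour:\\
a classification without rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $n$-dimensional nonlinear oscillator of Cari\~nena, Ra\~nada, Santander and
Senthilvelan is super-integrable, and its bounded motions are harmonic with an
amplitude-dependent frequency. Both facts are strengthened here to
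classification theorems. First, smooth potential wells on arbitrary Riemannian
manifolds of dimension $n\ge2$ are considered, assuming only an isotropic
minimum and invariance under the point reflection $x\mapsto-x$. It is proved
that periodicity of all the motions is equivalent to maximal
super-integrability, with polynomial integrals of any degree, and that these
properties hold exactly for an explicit two-parameter family of deformations of
the harmonic oscillator. Thus rotational symmetry, which is a hypothesis in the
theorems of Bertrand, Darboux and Perlick, becomes a conclusion. In the second
part no symmetry or isotropy is assumed: a natural system whose small motions
are harmonic in each coordinate is shown to be a sum of uncoupled nonlinear
oscillators of the original type. Finally, the spaces of constant curvature and
the sharpness of the hypotheses are discussed.
\end{abstract}

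%-----------------------------------------------------------
\section{Introduction and main results}

The equation of Mathews and Lakshmanan \cite{MaL74},
\begin{equation}
 (1+\la x^2)\,\ddot x-\la\,x\,\dot x^2+\al^2x=0\,,
\end{equation}
is nonlinear, and yet its bounded solutions are sine functions of time. Only
the frequency depends on the amplitude. Cari\~nena, Ra\~nada, Santander and
Senthilvelan \cite{CRSS04} extended it to $n$ dimensions by means of the
Lagrangian
\begin{equation}\label{Llambda}
 L_\la=\frac{1}{2(1+\la r^2)}\Bigl[\,\sum_iv_i^2
 +\la\sum_{i<j}(x_iv_j-x_jv_i)^2-\al^2r^2\Bigr]\,,\qquad r=|x|\,,
\end{equation}
which we will call the $\la$-oscillator. Their main result is that
(\ref{Llambda}) is maximally super-integrable and that its bounded motions are
quasi-harmonic, $x_i=A_i\sin(\om t+\phi_i)$. They also identified it with the
oscillator of Higgs \cite{Hi79} on the space of constant curvature $-\la$.

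Other systems with closed bounded orbits have been classified under the
assumption of rotational symmetry. This was done by Bertrand \cite{Be73} in
Euclidean space, by Darboux \cite{Da77} on surfaces of revolution (see also
\cite{ZKF12}), and by Perlick \cite{Pe92} on spherically symmetric spaces.
Ballesteros, Enciso, Herranz and Ragnisco \cite{BEHR09} then proved that all of
Perlick's systems are super-integrable. These arguments rest on the reduction to
one radial degree of freedom, as does the recent study of central systems that
are periodic at finitely many energies \cite{AsBa24}. Without rotational
symmetry, the usual classifications of super-integrable systems bound the degree
of the integrals or assume separation of variables (see \cite{MPW13}). Rigidity
from periodicity at low energies, with no symmetry assumed, is known for
magnetic systems \cite{AsBe20,BBS26}. We know of no such classification for
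potential wells.

The purpose of this article is to turn both parts of the result of \cite{CRSS04}
into necessary and sufficient conditions, without assuming rotational symmetry,
constant curvature, separability, analyticity or a bound on the degree of the
integrals. All data are of class $C^\infty$.

Let $H=\frac12|p|_g^2+V$ be a natural Hamiltonian on a connected Riemannian
manifold $(M,g)$. We call it an {\it even isotropic well}, of height
$E_*\in(0,\infty]$, if
\begin{enumerate}
\item $V<E_*$, and $\{V\le E\}$ is compact for every $E<E_*$;
\item at some point $o$ we have $V(o)=0$, $dV(o)=0$ and
 $\mathrm{Hess}\,V(o)=\al^2g$, with $\al>0$;
\item $V$ is invariant under an isometry that fixes $o$ and has differential
 $-\mathrm{Id}$ there.
\end{enumerate}
The height may be small, so the definition covers small neighbourhoods of a
minimum as well as globally defined systems. The models will be
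\begin{equation}\label{Hab}
 H_{a,b}=\frac12\,Q(\rho)\Bigl[\,|p|^2+(a+b\rho)(q\cdot p)^2\Bigr]
 +\frac{\al^2}{2}\,\rho\,,\qquad \rho=|q|^2,\quad Q(\rho)=1+a\rho+b\rho^2 .
\end{equation}
The $\la$-oscillator is the case $a=-\la$, $b=0$.

\begin{theorem}\label{T1}
For an even isotropic well of dimension $n\ge2$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every non-constant motion of energy less than $E_*$ is periodic.
\item[(ii)] The system is maximally super-integrable: it has $2n-1$ integrals,
polynomial in the momenta and of any degree, whose differentials are independent
on a dense set.
\item[(iii)] There are real numbers $a,b$ and a diffeomorphism $q$ of $M$ onto
the ball $\al^2|q|^2<2E_*$ of $\R^n$ such that $Q>0$ on this ball and
$H=H_{a,b}$.
\end{enumerate}
\end{theorem}

The systems (\ref{Hab}) belong to the families of Darboux and Perlick. What is
new is that there are no others. None of the conditions ``even'', ``isotropic''
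and ``$n\ge2$'' can be removed. For quasi-harmonic behaviour, on the other hand,
all three can be removed.

\begin{theorem}\label{T2}
Let $L=\frac12\sum g_{ij}(x)v_iv_j-V(x)$ be defined near the origin of $\R^n$,
$n\ge1$, with $g$ positive definite and with a nondegenerate minimum $V(0)=0$.
The following are equivalent.
\begin{enumerate}
\item[(i)] All sufficiently small motions have the form
$x_i=A_i\sin(\om_it+\phi_i)$, where the frequencies may depend on $i$ and on the
motion.
\item[(ii)] The coordinates split into groups in such a way that, after a linear
change within each group, $L$ is near the origin a sum of uncoupled
$\la$-oscillators (\ref{Llambda}), each with its own $\al$ and $\la$.
\end{enumerate}
\end{theorem}

The article is arranged as follows. In Sec.~2 we extend the complex
factorization of \cite{CRSS04} to (\ref{Hab}) and solve the dynamics. In Sec.~3
we show that polynomial super-integrability forces periodicity even where the
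integrals are dependent. Sec.~4 contains the main argument. There we show in
turn that every motion issuing from the minimum comes to rest, that the
potential is central, that the metric is rotationally symmetric, and that the
one remaining function is a quadratic polynomial. Theorem~\ref{T2} is proved in
Sec.~5. Sec.~6 deals with constant curvature and with the sharpness of the
hypotheses, and Sec.~7 with open questions.

%-----------------------------------------------------------
\section{$(a,b)$-dependent $n$-dimensional Oscillator}

In polar coordinates $q=R\,\te$, with $\te\in S^{n-1}$ and $\rho=R^2$, the
metric and the potential of (\ref{Hab}) are
\begin{equation}\label{gQ}
 g=\frac{dR^2}{Q^2}+\frac{R^2}{Q}\,d\te^2\,,\qquad V=\frac{\al^2}{2}R^2\,,
\end{equation}
where $d\te^2$ is the round metric. For $Q=1-\la\rho$ the change
$x=q/\sqrt Q$, that is $q=x/\sqrt{1+\la r^2}$, gives (\ref{Llambda}). In general
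(\ref{gQ}) is Perlick's system of type II with $n/m=2$, $D=a$, $K=4b$ in the
notation of \cite{BEHR09}, where its super-integrability is proved in three
dimensions. For completeness we give a direct proof for every $n$, modelled on
Proposition~1 of \cite{CRSS04}.

The angular momenta $J_{ij}=q_ip_j-q_jp_i$ are conserved. Put
$$
 J^2=\sum_{i<j}J_{ij}^2\,,\qquad P=p+(a+b\rho)(q\cdot p)\,q\,,\qquad
 \om^2=\al^2+bJ^2 .
$$

\begin{proposition}\label{P1}
Suppose $Q>0$ on the ball $\al^2|q|^2<2E_*$. Then $\om^2>0$ wherever
$H_{a,b}<E_*$, and there the functions $K_i=P_i+\ii\,\om\,q_i$ satisfy
$$
 \frac{d}{dt}K_i=\ii\,\om\,Q\,K_i\,.
$$
The products $K_iK_j^*$ are constants of motion, and properties (i) and (ii) of
Theorem~\ref{T1} hold.
\end{proposition}

\begin{proof}
We have $\dot q=QP$ and $J_{ij}=q_iP_j-q_jP_i$. Since
$|P|^2=Q^2p_R^2+J^2/\rho$,
$$
 2H_{a,b}=Q^2p_R^2+\frac{QJ^2}{\rho}+\al^2\rho=|P|^2+\om^2|q|^2+aJ^2 .
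$$
Conservation of the $J_{ij}$ shows that $\dot P$ is parallel to $q$, and
conservation of the energy gives $P\cdot(\dot P+\om^2Q\,q)=0$. Hence
$\dot P=-\om^2Q\,q$ where $q\cdot P\ne0$, and so everywhere.

In the time $\tau$ defined by $d\tau=Q\,dt$ the equations are therefore
$d^2q/d\tau^2=-\om^2q$. A motion of energy less than $E_*$ stays in a compact
part of the ball, so $\tau$ runs over all of $\R$ and $q$ is bounded. If
$\om^2\le0$, this forces $q$ to be constant; then $J=0$ and $\om^2=\al^2$, a
contradiction. So $\om^2>0$, the equation for $K_i$ follows, and
$q_i=A_i\sin(\om\tau+\phi_i)$. These motions are periodic in $t$ as well.

Finally, $K_iK_j^*=I_{ij}+\ii\,\om J_{ij}$, where $I_{ij}=P_iP_j+\om^2q_iq_j$ is
an integral of degree two in the momenta. At a point with $K\neq0$, a tangent
vector annihilated by all the $dI_{ij}$ and $dJ_{ij}$ satisfies $d\om=0$ and
$d(K_iK_j^*)=0$. Hence $dK=\ii\,c\,K$ with $c$ real. Since $(q,P)$ are
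coordinates, such vectors form a line. So $2n-1$ of the polynomials $I_{ij}$,
$J_{ij}$ are independent at one point, and therefore on a dense set.
\end{proof}

%-----------------------------------------------------------
\section{Super-integrability and periodic motions}

In this section and the next we consider an even isotropic well with $n\ge2$.
Rescaling the time, we take $\al=1$. We write energies as $E=s^2/2$, with
$0\le s<s_*=\sqrt{2E_*}$. Let $B_s$ be the component of $\{V\le s^2/2\}$ that
contains $o$, and let $\Sigma_s$ be the part of $\{H=s^2/2\}$ lying over $B_s$.
We call $s>0$ {\it regular} if $o$ is the only critical point of $V$ in $B_s$.
Then $B_s$ is a compact connected manifold with boundary and $\Sigma_s$ is a
compact connected hypersurface.

The classification will use only the following weak form of (i).
\begin{itemize}
\item[(P)] For all but countably many regular values of $s$, every orbit in
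$\Sigma_s$ is periodic.
\end{itemize}

\begin{proposition}\label{P2}
Property (ii) of Theorem~\ref{T1} implies {\rm(P)}.
\end{proposition}

\begin{proof}
Let $F=(F_1,\dots,F_{2n-1})$ be the integrals, $X$ the Hamiltonian vector field,
$\varphi_t$ its flow and $\mu$ the Liouville volume. Away from the equilibria,
$$
 dF_1\wedge\dots\wedge dF_{2n-1}=D\;i_X\mu
$$
for a function $D$. It is a constant of motion, because both forms are
invariant. Comparing coefficients shows that $D\dot x_1$ and $D\dot x_2$ are
polynomial in $p$. As $\dot x_1$ and $\dot x_2$ are independent linear forms in
$p$, the function $D$ is polynomial on each fibre.

Choose points $x^{(k)}\to o$ over which $D\not\equiv0$. A nonzero polynomial
vanishes identically on only finitely many concentric spheres. Hence
$D\not\equiv0$ on $\Sigma_s$ for all but countably many $s$. Fix such a regular
$s$ and write $\Sigma=\Sigma_s$.

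{\bf (a) Points with $D\ne0$.}
If $D(z)\ne0$, the subset $\{F=F(z),\,D=D(z)\}$ of $\Sigma$ is compact, and near
each of its points it is a single arc of an orbit. So the orbit of $z$ is
periodic. The functions $F$ are coordinates on a local section of the flow in
phase space, so the first-return map is the identity and the minimal period $T$
is smooth near $z$. The action $S=\oint p\,dx$ satisfies $dS=T\,dH$, whence
$dT\wedge dH=0$ (this is the period--energy relation \cite{Go69}). Thus $T$ is
locally constant on $\Sigma\cap\{D\ne0\}$.

Let $T_0$ be one of its values, and let $A\subset\Sigma$ be the closed set of
fixed points of $\varphi_{T_0}$. Then $A\cap\{D\ne0\}$ is a nonempty union of
components of $\Sigma\cap\{D\ne0\}$. We will show that $A=\Sigma$.

{\bf (b) Crossing a zero of finite order.}
Let $c(\psi)$ be a smooth curve in $\Sigma$ that lies in $A$ for $\psi<0$, and
suppose that $D(c(\psi))$ has a zero of finite order $k$ at $\psi=0$. The smooth
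curves $c(\psi)$ and $\varphi_{T_0}(c(\psi))$ agree to infinite order at $0$.
Take flow-box coordinates $(t,y)$ near $c(0)$, and let $y$ and $\tilde y$ be the
transversal coordinates of these two curves. The map $F$ depends only on $y$,
and its Jacobian is $D$ times a nonvanishing factor. From $F(y)=F(\tilde y)$ and
Taylor's formula we get, with positive constants $C_1$, $C_2$,
$$
 C_1|\psi|^k\,|\tilde y-y|\le|dF(y)(\tilde y-y)|\le C_2\,|\tilde y-y|^2 .
$$
Since $\tilde y-y=O(\psi^{k+1})$, this forces $\tilde y=y$ for small $\psi$. So
$c(\psi)$ has a period that tends to $T_0$ as $\psi\to0$. By (a) its minimal
period is constant for small $\psi>0$. Therefore $T_0$ is an integer multiple of
that constant, and $c(\psi)\in A$ for small $\psi>0$.

{\bf (c) The whole energy level.}
Let $G$ be the nonempty set of interior points $x$ of $B_s$ for which the sphere
$\Sigma\cap T_x^*M$ contains a point $z\in A$ with $D(z)\ne0$. On every great
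circle through $z$ the function $D$ is a nonzero trigonometric polynomial. By
(a) and (b) the whole sphere lies in $A$. Moreover $D\ne0$ on a dense subset of
the sphere, and the orbits issuing from that subset stay in $A\cap\{D\ne0\}$.
They project to geodesics of the Jacobi metric $(s^2-2V)g$. So $G$ is dense in
every normal ball of that metric centred at a point of $G$.

The radius of normal balls is locally bounded below. Hence the closure of $G$ in
the connected interior of $B_s$ is open as well as closed, and $G$ is dense.
Since $A$ is closed, $A=\Sigma$.
\end{proof}

%-----------------------------------------------------------
\section{Even isotropic wells with periodic motions}

We now assume (P) and prove (iii). Let us say that the system is {\it standard
on} $B_s$ if $\exp_o$ maps a closed ball centred at $0$ diffeomorphically onto
$B_s$ and, in geodesic polar coordinates $(r,\te)$, the formulas (\ref{gQ}) hold
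there for some $a,b$, with $Q>0$ on $[0,s^2]$ and $r=\int_0^RdR/Q$. For $s=0$
this is an empty condition.

Suppose that the system is standard on $B_{s_0}$, where $0\le s_0<s_*$. In
Secs.~4.1--4.5 we prove that it is standard on $B_{s_1}$ for some $s_1>s_0$. The
number $s_1$ will be decreased finitely many times. The letter $C$ denotes
constants that do not depend on the energy or on the direction $\te$.

\subsection{Normal coordinates and closed orbits}

The normal coordinates $x=r\te$ are defined on a closed ball slightly larger
than $B_{s_0}$, on which $\pd_rV>0$ for $r>0$. In these coordinates $g_{ij}$ and
$V$ are even functions of $x$. Choose $s_1>s_0$ so that $B_{s_1}$ lies inside
this ball. Then every $s\in(0,s_1]$ is regular. The equation $V(r\te)=R^2/2$
defines a smooth function
$$
 r=f(R,\te)\quad\hbox{on }[0,s_1]\times S^{n-1},\qquad
 f(0,\te)=0\,,\quad \pd_Rf(0,\te)=1\,,\quad\pd_Rf>0\,,
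$$
which is independent of $\te$ for $R\le s_0$.

We use the following consequence of a theorem of Wadsley \cite{Wa75} (see
\cite{CGM19} for this formulation): {\it if all the Reeb orbits of a contact
form on a closed connected manifold are periodic, then they have a common
period.}

Along the motions we have $\frac{d}{dt}(x\cdot p)\le C|p|_g^2-r\,\pd_rV$. So for
small $\epsilon>0$ the form $\beta=p\,dx-\epsilon\,d(x\cdot p)$ satisfies
$$
 \beta(X)\ge(1-C\epsilon)\,|p|_g^2+\epsilon\,r\,\pd_rV>0\quad\hbox{on }\Sigma_s\,.
$$
Hence $\beta$ is a contact form on $\Sigma_s$, its Reeb flow is a
reparametrization of the dynamics, and the Reeb period of a closed orbit is its
action $\oint p\,dx$. Consequently, for every $s\in(0,s_1]$ outside a countable
exceptional set, all the orbits in $\Sigma_s$ are closed and
\begin{itemize}
\item[(W1)] the actions of any two of them have a rational ratio;
\item[(W2)] the linearized Poincar\'e map of each of them has finite order.
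\end{itemize}

\subsection{Motions issuing from the minimum}

Let $\gamma(t)$ be the motion with $\gamma(0)=0$ and $\dot\gamma(0)=s\,\te$. The
function $y=\gamma/s$ is smooth in $(t,s,\te)$. This includes $s=0$, where
$y=\te\sin t$. For $s=s_0$ we have $y=\chi(t)\,\te$ with $\chi$ independent of
$\te$. At the first turning time $t_*$ we have $\chi>0$, $\dot\chi=0$ and
$\ddot\chi<0$. By the implicit function theorem, the equation $y\cdot\dot y=0$
has a smooth solution $t_1(s,\te)$ for $s_0\le s\le s_1$, with
$t_1(s_0,\te)=t_*$. Put
$$
 \ell(s,\te)=\int_0^{t_1}|\dot\gamma|_g^2\,dt\,.
$$

\begin{proposition}\label{P3}
For $s_0<s\le s_1$ the action $\ell$ does not depend on $\te$, and
$\dot\gamma(t_1)=0$ for every $\te$.
\end{proposition}

\begin{proof}
Let $x_1=\gamma(t_1)$, and let $p_1$ be the momentum at time $t_1$. The first
variation formula at fixed energy gives $d_\te\ell=p_1\cdot d_\te x_1$. By
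Gauss' lemma, $p_1\cdot x_1=x_1\cdot\dot\gamma(t_1)=0$. The vector $x_1/s$ and
the image of $d_\te(x_1/s)$ span $\R^n$ when $s=s_0$, and hence also for $s$
close to $s_0$. So $\te$ is a critical point of $\ell(s,\cdot)$ if and only if
$p_1=0$.

In that case reversibility gives $\gamma(2t_1-t)=\gamma(t)$, while evenness
gives $\gamma(-t)=-\gamma(t)$. Therefore $\gamma$ closes after the time $4t_1$,
with action $4\ell$. By (W1), the ratio
$$
 m(s)=\frac{\max_\te\,\ell(s,\te)/s^2}{\min_\te\,\ell(s,\te)/s^2}
$$
is rational for all but countably many $s$. It is continuous on $[s_0,s_1]$ and
takes only countably many values, so it is constant. Since $m(s_0)=1$, the
action is independent of $\te$, and every $\te$ is critical.
\end{proof}

\subsection{The potential}

We next compare $\gamma$ with the motion constrained to a ray. This gives an
Abel equation for the non-central part of $V$, with an error that is quadratic
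but contains derivatives. The loss of derivatives is absorbed by interpolation,
a device familiar from nonlinear inverse problems \cite{StU09}.

\begin{proposition}\label{P4}
If $s_1$ is close enough to $s_0$, then $V$ depends only on $r$ in $B_{s_1}$.
\end{proposition}

\begin{proof}
Put $\eta(s)=\max\{|\pd_\te f(R,\te)|:R\le s,\ \te\in S^{n-1}\}$. Let
$\nabla^\perp V$ be the component of $\nabla V$ orthogonal to the rays. We have
$\pd_\te V=-\pd_rV\,\pd_\te f$, $\pd_rV\le Cr$ and
$|\nabla^\perp V|\le C|\pd_\te V|/r$. Hence $|\nabla^\perp V|\le C\eta(s)$ on
$B_s$.

{\bf (a) Comparison of the actions.}
Let $s_0<s\le s_1$, and define $\gamma_0(t)=r(t)\,\te$ by
$\ddot r=-\pd_rV(r\te)$, $r(0)=0$, $\dot r(0)=s$. Its turning time and its
action up to that time are
$$
 t_0=\int_0^{\pi/2}\pd_Rf(s\sin\psi,\te)\,d\psi\,,\qquad
 \ell_0=\int_0^s\sqrt{s^2-R^2}\;\pd_Rf\,dR
 =\int_0^s\frac{R\,f(R,\te)}{\sqrt{s^2-R^2}}\,dR\,.
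$$
Both $t_0$ and $t_1$ are close to $t_*$, so we may assume $t_1<2t_0$. The rays
are geodesics, so $\gamma_0$ satisfies Newton's equation up to the error
$\nabla^\perp V$. Both curves stay in $B_s$ and have the same initial data.
Gronwall's inequality gives
\begin{equation}\label{Gron}
 |\gamma-\gamma_0|+|\dot\gamma-\dot\gamma_0|\le C\eta(s)\qquad\hbox{on }[0,t_1]\,.
\end{equation}
Consider the functional
$$
 {\cal A}(c)=\int_0^{t_1}\Bigl(\frac12|\dot c|_g^2-V(c)+\frac{s^2}{2}\Bigr)dt
$$
on curves with $c(0)=0$ and free final point. Since $\dot\gamma(t_1)=0$, the
curve $\gamma$ is a critical point of ${\cal A}$. By Taylor's formula and
(\ref{Gron}), $|{\cal A}(\gamma_0)-{\cal A}(\gamma)|\le C\eta(s)^2$. Both curves
have energy $s^2/2$, so
$$
 {\cal A}(\gamma)=\ell\,,\qquad
 {\cal A}(\gamma_0)=\ell_0+\int_{t_0}^{t_1}\dot r^2\,dt\,.
$$
The velocity $\dot r$ is monotone on $(0,2t_0)$ and vanishes at $t_0$, and
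$|\dot r(t_1)|\le C\eta(s)$ by (\ref{Gron}). So the last integral is
$O(\eta(s)^2)$, and $|\ell_0-\ell|\le C\eta(s)^2$.

{\bf (b) Abel inversion.}
Let $\delta(R,\te)$ be $f(R,\te)$ minus its mean over $\te$. Since $\ell$ does
not depend on $\te$,
$$
 \Bigl|\int_0^s\frac{R\,\delta(R,\te)}{\sqrt{s^2-R^2}}\,dR\Bigr|\le C\eta(s)^2 .
$$
This also holds for $s\le s_0$, where both sides vanish. Multiply by
$s/\sqrt{u^2-s^2}$, integrate over $0<s<u$, and use
\begin{equation}\label{Abel}
 \int_R^u\frac{s\,ds}{\sqrt{(u^2-s^2)(s^2-R^2)}}=\frac\pi2\,.
\end{equation}
As $\eta$ is nondecreasing, the result is
\begin{equation}\label{quad}
 \Bigl|\int_0^uR\,\delta(R,\te)\,dR\Bigr|\le C\,u\,\eta(u)^2\,,\qquad0<u\le s_1\,.
\end{equation}

{\bf (c) Interpolation.}
On the fixed cylinder $[0,1]\times S^{n-1}$ define
$$
 W_u(\xi,\te)=\frac1{u^3}\int_0^{u\xi}R\,\delta(R,\te)\,dR
 =\int_0^\xi\zeta\,\frac{\delta(u\zeta,\te)}{u}\,d\zeta\,.
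$$
By (\ref{quad}), $\|W_u\|_{C^0}\le C(\eta(u)/u)^2$. The function
$\pd_\xi\pd_\te W_u=\xi\,u^{-1}\pd_\te f(u\xi,\te)$ vanishes at $\xi=0$, so the
mean value theorem gives $\eta(u)/u\le C\|W_u\|_{C^3}$. The standard
interpolation inequality $\|W\|_{C^3}^2\le C\|W\|_{C^0}\|W\|_{C^6}$ on the
cylinder now yields
\begin{equation}\label{absorb}
 \|W_u\|_{C^0}\le C\,\|W_u\|_{C^6}\,\|W_u\|_{C^0}\,,
\end{equation}
with $C$ independent of $u$.

The function $W_u(\xi,\te)$ is jointly smooth for $s_0\le u\le s_1$, and
$W_{s_0}=0$. For $s_0>0$ this holds because $\delta=0$ for $R\le s_0$, and for
$s_0=0$ because $\delta=O(R^2)$. Hence $\|W_u\|_{C^6}\to0$ as $u\to s_0$. Then
(\ref{absorb}) forces $W_u=0$ for $u>s_0$ close to $s_0$. This means that $f$ is
independent of $\te$ for $R\le u$.
\end{proof}

\subsection{The kinetic term}

Now $r=f(R)$. Since $V$ is even, $f$ extends to a smooth odd function. So $1/f'$
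is even, and by Whitney's theorem on even functions it is a smooth function of
$\rho=R^2$. We denote this function by $Q(\rho)$. It is positive and $Q(0)=1$,
but it is not yet known to be a polynomial on all of $[0,s_1^2]$.

\begin{proposition}\label{P5}
On $B_{s_1}$ the metric has the form (\ref{gQ}) with this function $Q$.
\end{proposition}

\begin{proof}
Fix $\te$, and let $\Gamma(r)$ be the restriction of the matrix $g_{ij}(r\te)$
to $\te^\perp$. It is even in $r$, and $\Gamma(0)=\mathrm{Id}$. Let
$s\in(0,s_1]$ be non-exceptional. The curve $r(t)\te$ with $r(0)=0$ and
$\dot r(0)=s$ is now a true motion. If $t_0$ is its turning time, then
$$
 r(-t)=-r(t)\,,\qquad r(2t_0-t)=r(t)\,.
$$
In polar coordinates one sees that radial and transversal variations decouple.
A transversal variation $w(t)\in\te^\perp$ satisfies, where $r\neq0$,
$$
 \frac{d}{dt}\Bigl(r^2\,\Gamma(r)\,\frac{d}{dt}\frac{w}{r}\Bigr)=0\,.
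$$
Written in the coordinates $x$, this is a regular linear equation for all $t$.
It is invariant under $t\mapsto-t$ and under $t\mapsto2t_0-t$. Its solutions
that vanish at $t=0$ are $r(t)\,c$, with $c\in\te^\perp$.

For $e\in\te^\perp$, let $w$ be the solution given on $(0,2t_0)$ by
\begin{equation}\label{wsol}
 w(t)=r(t)\int_t^{t_0}\frac{\Gamma(r)^{-1}e}{r^2}\,dt'\,.
\end{equation}
It satisfies $w(2t_0-t)=-w(t)$. Also $w(t)-w(-t)=2r(t)\,c$, where
$c=\dot w(0)/s$. Together these give $w(t+2t_0)=-w(t)+2r(t)\,c$, and so
$$
 w(t+4kt_0)=w(t)-4k\,r(t)\,c\,,\qquad k=1,2,\dots
$$
At $t=0$ transversal variations are tangent to the section $\{x\cdot\te=0\}$ of
$\Sigma_s$. Hence (W2) forces $c=0$.

To compute $c$, write
$$
 \frac{f'(R)}{f(R)^2}\,\Gamma(f(R))^{-1}=\frac{\mathrm{Id}}{R^2}+Z(R)\,.
$$
By parity $Z$ is smooth at $R=0$. For $0<t<t_0$ we have
$dt=f'(R)\,dR/\sqrt{s^2-R^2}$, and (\ref{wsol}) becomes
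$$
 w=\frac{f(R)}{R}\,\frac{\sqrt{s^2-R^2}}{s^2}\;e
 +f(R)\int_R^s\frac{Z(R')\,e}{\sqrt{s^2-R'^2}}\,dR'\,.
$$
The first term is even in $R$ and does not contribute to $\dot w(0)$. Therefore
$$
 0=c=\int_0^s\frac{Z(R)\,e}{\sqrt{s^2-R^2}}\,dR
$$
for all but countably many $s\le s_1$. By (\ref{Abel}), $\int_0^uZ\,dR=0$ for
all $u\le s_1$, so $Z=0$. This says that $r^2\,\Gamma=R^2f'(R)\,\mathrm{Id}$ for
every $\te$. Together with $dr=dR/Q$, this is (\ref{gQ}).
\end{proof}

\subsection{The function $Q$}

The system is now rotationally symmetric on $B_{s_1}$, and the remaining step is
of the classical kind \cite{Be73,Da77,Pe92}; for the use of isochronous
potentials see \cite{OrR18}. We give the proof because the circular orbits of
energy at most $s_1^2/2$ do not fill $B_{s_1}$.

\begin{proposition}\label{P6}
There are constants $a,b$ such that $Q(\rho)=1+a\rho+b\rho^2$ on $[0,s_1^2]$.
\end{proposition}

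\begin{proof}
Consider plane motions with polar angle $\phi$ and angular momentum $J>0$. With
$z=1/R$ and $\Phi(\rho)=Q(\rho)/\rho$, the orbit equation is
$$
 \Bigl(\frac{dz}{d\phi}\Bigr)^2+U_J=\frac{s^2}{J^2}\,,\qquad
 U_J=\Phi(\rho)+\frac{\rho}{J^2}\,,\quad\rho=z^{-2}.
$$
We have $\Phi'=-\rho^{-2}+O(1)$ and $\Phi''=2\rho^{-3}+O(1)$. So for small $J$
the function $U_J$ has exactly one critical point $\rho_J$ in $(0,s_1^2]$, and
it is a nondegenerate minimum. As $J\to0$, both $\rho_J$ and the energy of the
corresponding circular orbit tend to zero.

Let $\Theta(s,J)$ be the period of $z$ as a function of $\phi$. It is
continuous, and it lies in $\pi\mathbb{Q}$ when $s$ is not exceptional. For
fixed $J$ it takes countably many values, so it is independent of $s$. Fixing a
non-exceptional $s$, we see that it is also independent of $J$, for small $J$.
The limit of small oscillations gives
$$
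 \Bigl(\frac{2\pi}{\Theta}\Bigr)^2=\frac12\,\frac{d^2U_J}{dz^2}\Big|_{\rho_J}
 =2\rho_J^3\,\Phi''(\rho_J)\,.
$$
The right-hand side tends to $4$ as $J\to0$. Hence $\Theta=\pi$, and
$\Phi''=2\rho^{-3}$ for small $\rho$. So $\Phi=\rho^{-1}+a+b\rho$ for small
$\rho$.

Compare $U_J$ with $\hat U_J=z^2+a+(b+J^{-2})z^{-2}$. The oscillations in
$\hat U_J$ also have period $\pi$, because $(z^2)''+4z^2$ is constant along
them. For small $J$ the two potentials have the same minimum and agree on the
branch $\rho\le\rho_J$. By Abel's formula \cite[\S12]{LaLi}, the period function
of a potential well determines the distance between its two turning points at
each level. So the other branches agree too, up to the level $s_1^2/J^2$. The
outer turning point at that level satisfies $\rho+J^2\Phi(\rho)=s_1^2$, and it
tends to $s_1^2$ as $J\to0$.
\end{proof}

Thus the system is standard on $B_{s_1}$.

\subsection{The whole well}

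Suppose that the system is standard on $B_s$ for all $s<s_0$, where
$0<s_0<s_*$. The constants $a,b$ are then the same for all these $s$. The
distance from $o$ to $\pd B_s$ is $\int_0^sdR/Q$. It stays bounded as $s\to s_0$,
because $B_{s_0}$ is compact. Since $Q$ is a polynomial, this implies
$Q(s_0^2)>0$.

By compactness, $\exp_o$ is defined on the closed ball of radius
$\int_0^{s_0}dR/Q$. By continuity, the pull-backs of $g$ and $V$ are given there
by (\ref{gQ}). So $\exp_o$ is an immersion on this ball, and at the end of each
radial geodesic $\nabla V$ is a positive multiple of its velocity. Two radial
geodesics with the same endpoint must therefore coincide, and $\exp_o$ is an
embedding. Since $V$ increases across the boundary, the image is $B_{s_0}$. So
the system is standard on $B_{s_0}$.

Together with Secs.~4.1--4.5, this shows that the system is standard on $B_s$ for
every $s<s_*$. The union of these sets is open. It is also closed: a point of
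its closure has a connected neighbourhood that meets the union and lies in
$\{V\le s^2/2\}$ for some $s<s_*$. So the union is $M$, and $q=R\,\te$ is the
required diffeomorphism.

We have proved that (P) implies (iii). Property (i) contains (P), property (ii)
implies it by Proposition~\ref{P2}, and (iii) implies (i) and (ii) by
Proposition~\ref{P1}. This proves Theorem~\ref{T1}.

%-----------------------------------------------------------
\section{Systems with quasi-Harmonic behaviour}

We turn to Theorem~\ref{T2}. That (ii) implies (i) is the result of
\cite{MaL74,CRSS04}. Assume (i), and work near the equilibrium.

\subsection{Several frequencies}

The acceleration $\ddot x_i$ is a smooth function of $(x,v)$ that vanishes when
$x_i=0$. Hence
\begin{equation}\label{Omega}
 \ddot x_i=-\Om_i\,x_i\,,\qquad\Om_i=h_i(x)(v,v)+w_i(x)\,,
\end{equation}
with smooth symmetric bilinear forms $h_i$ and smooth functions $w_i$. Where
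$x_i\ne0$ we have $\Om_i=\om_i^2$, so $\Om_i$ is a constant of motion.
Equivalently, $h_i$ is a Killing tensor and
\begin{equation}\label{dw}
 dw_i=2\,h_i(\nabla V,\,\cdot\,)\,.
\end{equation}
The minimum is nondegenerate, so $w_i(0)>0$, and $\om_i=\sqrt{\Om_i}$ is smooth
near the equilibrium.

Put $i$ and $j$ in the same group when $\Om_i\equiv\Om_j$. A Killing tensor on a
connected domain that vanishes on an open set vanishes everywhere. With
(\ref{dw}), this shows that $\Om_i\ne\Om_j$ on a dense set when $i$ and $j$ lie
in different groups.

\begin{proposition}\label{P7}
$L$ is a sum of Lagrangians, each depending on the variables of one group only.
\end{proposition}

\begin{proof}
Let $i$ and $j$ lie in different groups. The function $z_i=x_i-\ii\,v_i/\om_i$
satisfies $z_i\circ\varphi_t=e^{\ii\om_it}z_i$, and its real part is $x_i$. The
flow is canonical, so $\{x_i\circ\varphi_t,x_j\circ\varphi_t\}=0$ for all $t$.

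At a fixed point of phase space this bracket is a sum of four terms, each a
polynomial in $t$ times one of the exponentials $e^{\ii(\pm\om_i\pm\om_j)t}$.
Where $\om_i\ne\om_j$ the four exponents are distinct, so each polynomial
vanishes. The constant terms give $\{z_i,z_j\}=\{z_i,z_j^*\}=0$, and by density
this holds everywhere. In particular $\{x_i,v_j/\om_j\}=0$, that is,
$$
 \om_j\,g^{ij}(x)=v_j\,\frac{\pd\om_j}{\pd p_i}\,.
$$
Setting $v=0$ gives $g^{ij}=0$, and then $\pd\om_j/\pd p_i=0$. So $g$ is block
diagonal, and $h_j$ involves only the velocities of the group of $j$.

By (\ref{Omega}), the Christoffel symbols $\Gamma^j_{ik}$ therefore vanish for
every $k$. Lowering the index gives $\pd g_{kl}/\pd x_i=0$ for $k,l$ in the group
of $j$. Thus $g$ is a product metric. By (\ref{dw}), $w_j$ depends only on the
coordinates of its own group. The same is then true of $(\nabla V)_j=w_jx_j$,
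and so $V$ is a sum.
\end{proof}

\subsection{One frequency}

It remains to treat a single group, so that $\ddot x=-\om^2x$ with $\om$
conserved. After a linear change of coordinates, $g_{ij}(0)=\delta_{ij}$.

{\bf (i) The case $n=1$.}
Let $L=\frac12m(x)v^2-V(x)$. A motion of energy $s^2/2$ satisfies
$$
 \dot x^2=\frac{s^2-2V(x)}{m(x)}=s^2-\om(s)^2x^2\qquad\hbox{whenever }2V(x)\le s^2 .
$$
Fixing $x\ne0$ arbitrarily small, we see that $\om^2$ is an affine function of
$s^2$, say $\om^2=\al^2-\la s^2$. Comparing coefficients gives
$1/m=1+\la x^2$ and $2V/m=\al^2x^2$. This is (\ref{Llambda}).

{\bf (ii) The case $n\ge2$.}
The linearized equations have a single frequency, so the minimum is isotropic.
We again take $\al=1$. After the time $\pi/\om$ the state $(x,v)$ becomes
$(-x,-v)$. Conservation of the energy then shows that $g_{ij}$ and $V$ are even.
So Theorem~\ref{T1} applies to a small well, and gives coordinates $q=R\,\te$ in
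which $H=H_{a,b}$. After an orthogonal change of $q$ we have $dq=dx$ at the
origin.

The motion with initial velocity $s\te$ at the origin is
$x=(s/\om)\,\te\sin\om t$. It first stops at the time $\pi/(2\om)$. In the
coordinates $q$ it stops at $q=s\te$, at a time that depends only on $s$. Hence
the two systems of coordinates are related by $x=r(R)\,\te$, with $r/R\to1$ at
the origin.

Along a plane motion both $r^2\dot\phi$ and $J=R^2\dot\phi/Q$ are conserved. So
$r^2Q/R^2$ is constant along every small ellipse, and it follows that
$r=R/\sqrt Q$. Then $dr/dR=(1-b\rho^2)\,Q^{-3/2}$. A radial motion satisfies both
$\dot R^2=Q^2(s^2-\rho)$ and $\dot r^2=s^2-\om^2r^2$. Therefore
$$
 (1-b\rho^2)^2\,(s^2-\rho)=s^2\,Q(\rho)-\om^2\rho\,,\qquad0\le\rho\le s^2 .
$$
The coefficient of $\rho^5$ gives $b=0$. With $\la=-a$ we obtain
$x=q/\sqrt{1-\la\rho}$ and $L=L_\la$. This proves Theorem~\ref{T2}.

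%-----------------------------------------------------------
\section{A Geometric Interpretation}

\subsection{Spaces of constant curvature}

In terms of the geodesic distance $r$, the metric (\ref{gQ}) is
$dr^2+\sigma^2d\te^2$, with $\sigma=R/\sqrt Q$ and
$d\sigma/dr=(1-b\rho^2)/\sqrt Q$. Constant curvature $\kappa$ means
$(d\sigma/dr)^2=1-\kappa\sigma^2$, that is, $(1-b\rho^2)^2=Q-\kappa\rho$. This
holds exactly when $b=0$ and $a=\kappa$. We obtain a version of Bertrand's
theorem in which the force is not assumed to be central.

\begin{corollary}
On a space of constant curvature $-\la$ and dimension $n\ge2$, the
$\la$-oscillator is the only even isotropic well in which all motions of energy
less than $E_*$ are periodic. It is also the only one that is maximally
super-integrable with polynomial integrals. In Euclidean space the only such
potential is $V=\frac12\al^2|x|^2$.
\end{corollary}

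In the systems (\ref{Hab}) all the trajectories of energy less than $E_*$ that
leave a point $q$ meet again at $-q$. Theorem~\ref{T1} is thus an analogue, for
potential wells, of the characterization of the round sphere as the only
Wiedersehen manifold \cite{Bes78}. It also shows that an even isotropic well
which is maximally super-integrable of any order is so of order two, is
analytic, and has the symmetry group $O(n)$.

\subsection{On the necessity of the hypotheses}

\begin{itemize}
\item {\it Evenness.} The Smorodinsky--Winternitz potential
$V=\frac18\sum_i(x_i-1/x_i)^2$ on the positive Euclidean orthant is maximally
super-integrable (see \cite{MPW13}). Its Hessian at the minimum $(1,\dots,1)$ is
the identity, and all its motions have period $2\pi$. It is not central.
\item {\it Isotropy.} A harmonic oscillator with unequal commensurable
frequencies is even, periodic and maximally super-integrable. It is not central.
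\item {\it Dimension.} For $n=1$ the motions are periodic in every well with a
single critical point.
\end{itemize}

%-----------------------------------------------------------
\section{Final Comments and Outlook}

The two properties established in \cite{CRSS04} have different strengths. Within
even isotropic wells, maximal super-integrability leaves one parameter besides
$\al$ and $\la$. Quasi-harmonic behaviour singles out the $\la$-oscillators and
their uncoupled sums among all natural systems with a nondegenerate minimum.

Non-isotropic versions of the $\la$-oscillator were proposed for study in
\cite{CRSS04}, and super-integrable ones have since been found on the sphere and
on the hyperbolic plane \cite{BHKN16}. A Riemannian product cannot have nonzero
constant curvature. So Theorem~\ref{T2} shows that, for $\la\ne0$, no such
non-isotropic oscillator is quasi-harmonic in any system of coordinates.

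Several questions remain open. Firstly, we have not classified the periodic
wells that fail to be isotropic or even, and the examples of Sec.~6 show that
the answer must be different there. Secondly, the proof of
Proposition~\ref{P3} uses reversibility, so it does not cover magnetic terms.
Finally, one may ask whether maximal degeneracy of the spectrum forces
rotational symmetry in the corresponding quantum problem.

%-----------------------------------------------------------
\end{document}
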